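\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{{\scriptscriptstyle\mathrm{T}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

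\title[Two-sided duality for entropy and viscosity solutions]{Two-sided nonlinear duality for entropy and viscosity solution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_t$ be the entropy solution semigroup of
\[
\partial_t u+\diver F(u)=\diver(A(u)Du).
\]
Alibaud, Endal and Jakobsen proved that, for data with values in an interval $I$, the smallest semigroup $G^I_t$ such that
\[
\int|S_tu_0-S_tv_0|\varphi\dd x\le\int|u_0-v_0|\,G^I_t\varphi\dd x,\qquad \varphi\ge0,
\]
solves a Hamilton-Jacobi-Bellman equation. They asked whether the family $\{G^I_t\}$ determines $S_t$ in return. We show that it does, among all semigroups that fix the constants, if and only if $(F',A)$ has a locally Riemann integrable representative. Without a condition on constants the answer is negative, even for the Burgers equation. The proof rests on a new uniqueness theorem for anisotropic degenerate diffusions with locally bounded measurable coefficients: for bounded solutions, Kruzhkov's inequalities alone imply the energy estimate, the chain rule and the dissipation inequality that are postulated in the theory of Chen and Perthame.
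\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Entropy solutions \cite{Kru70,Car99,ChPe03} and viscosity solutions \cite{CrIsLi92} are the standard weak solutions of degenerate parabolic equations in divergence and nondivergence form. Alibaud, Endal and Jakobsen \cite{AEJ} found a duality between them: the best weights in $L^1$ contraction estimates for entropy solutions are viscosity solutions. Their theorem recovers the viscosity semigroups from the entropy semigroup. In this paper we establish the opposite direction and find its exact range of validity.

The two equations are the anisotropic convection-diffusion equation
\begin{equation}\label{E}
\partial_tu+\diver F(u)=\diver(A(u)Du)\quad\text{in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
and, for each $I=[m,M]$ with $m<M$, the Hamilton-Jacobi-Bellman equation
\begin{equation}\label{HJB}
\partial_t\varphi=\esssup_{\xi\in I}\left\{F'(\xi)\cdot D\varphi+\tr(A(\xi)D^2\varphi)\right\}\quad\text{in }\R^d\times(0,\infty).
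\end{equation}
As in \cite{AEJ}, the standing assumption is
\begin{equation}\label{H1}\tag{H1}
F\in W^{1,\infty}_{\rm loc}(\R,\R^d),\qquad A=\sigma\sigma^\T,\qquad\sigma\in L^\infty_{\rm loc}(\R,\R^{d\times K}).
\end{equation}
We write $S_t$ and $G^I_t$ for the two solution semigroups. For a semigroup $T_t$ on $L^\infty(\R^d)$, consider the \emph{dual inequality}
\begin{equation}\label{star}\tag{$\star$}
\int|T_tu_0-T_tv_0|\varphi\dd x\le\int|u_0-v_0|\,G^I_t\varphi\dd x,
\end{equation}
where $\varphi\ge0$ and $u_0,v_0$ have values in $I$. The main theorem of \cite{AEJ} says that \eqref{star} holds for $T_t=S_t$ and that $G^I_t$ is the smallest semigroup for which it does. It contains the estimates of \cite{Kru70,EnJa14,Pog18}. In \cite[Remark 39(b)]{AEJ} the authors ask whether $S_t$ is the only weakly-$\star$ continuous semigroup related in this way to the family $\{G^I_t\}$.

\medskip

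Let us describe our results informally. The main one is the following (Theorem \ref{thm:rigid} and Corollary \ref{cor:duality}).
\begin{quote}\it
The semigroup $S_t$ is the only one that fixes the constants and satisfies \eqref{star} for all $I$ if and only if $(F',A)$ agrees a.e.\ with a locally Riemann integrable function.
\end{quote}
This covers continuous coefficients and coefficients of locally bounded variation, in any dimension and with any degeneracy. We do not assume that $T_t$ is continuous in time, monotone, conservative or translation invariant, nor that it solves an equation. To identify $T_t$ on data with values in $[m,M]$, it is enough that it fixes the two constants $m$ and $M$. One fixed constant is not enough: for the Burgers equation we construct a semigroup $T_t\ne S_t$ with $T_t0=0$ that has every property required in \cite{AEJ} (Proposition \ref{prop:burgers}). Thus the question has a negative answer as literally posed, and the statement above settles its normalized form.

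The proof has two parts. First we deduce from \eqref{star} that the orbits of $T_t$ satisfy Kruzhkov's inequalities
\begin{equation}\label{intro-K}
\partial_t|u-k|+\diver\int_{u\wedge k}^{u\vee k}F'\dd\xi\le\sum_{i,j}\partial^2_{x_ix_j}\int_{u\wedge k}^{u\vee k}A_{ij}\dd\xi,\qquad k\in\R.
\end{equation}
For $A\equiv0$ one concludes by \cite{Kru70}. For anisotropic diffusions, the uniqueness theory needs three more properties: an $L^2$ bound on $\sigma^\T(u)Du$, a chain rule, and the exact parabolic dissipation term in the entropy inequalities. None of them is visible in \eqref{star}. The second part shows that they are automatic (Theorem \ref{thm:kruzhkov}).
\begin{quote}\it
Under \eqref{H1} alone, every bounded $u\in C([0,\infty);L^1_{\rm loc})$ satisfying \eqref{intro-K} is the entropy solution of \eqref{E}.
\end{quote}

Let us compare this with earlier work. Inequalities \eqref{intro-K} go back to Vol'pert and Hudjaev \cite{VoHu69}, and uniqueness was studied in $BV$ type classes in \cite{VoHu69,WuYi89,Vol00}. For isotropic diffusions, Carrillo \cite{Car99} recovered the dissipation term from the weak formulation for solutions of finite energy. In the anisotropic case, Chen and Perthame \cite{ChPe03} made the three properties part of the definition, and later work follows them \cite{BeKa04,Pan20,AEJ}. Another route is to require comparison with nonconstant smooth functions \cite{EsVaZu94,PeSo03}. To our knowledge, it was not known that constants suffice for bounded solutions of the general equation \eqref{E}. Semigroups have also been characterized by their structural properties, in \cite{AGLM93} for viscosity solutions and in \cite{Car24} for conservation laws at a junction. In the latter paper the equation is assumed to hold away from the junction.

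We borrow several known ideas. The level set form of \eqref{intro-K} is the kinetic formulation of \cite{LiPeTa94,ChPe03}. Our regularity estimate for level sets is in the spirit of hypoelliptic estimates \cite{Hor67,Bou02}, and we combine it with the Modica-Mortola trick \cite{MoMo77}. Slicing the data into thin layers recalls the transport-collapse method \cite{Bre84}. Monotonicity is obtained as in \cite{CrTa80}, and \eqref{intro-K} is deduced from it as for monotone schemes \cite{CrMa80}.

\medskip

Section \ref{sec:prelim} lists the definitions and quoted results. Section \ref{sec:main} contains the statements and Section \ref{sec:proofs} the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $\R^+=[0,\infty)$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. The operators $D$ and $D^2$ act in $x$, $|E|$ is the Lebesgue measure of $E$, and $B_R=\{|x|<R\}$. A \emph{segment} is a compact interval with nonempty interior, and $L^\infty_I:=L^\infty(\R^d,I)$. A \emph{semigroup} is a family of maps with $T_0=\mathrm{id}$ and $T_{t+s}=T_tT_s$ for $t,s\ge0$. It is strongly or weakly-$\star$ continuous if its orbits are.

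We fix locally bounded Borel representatives of $F'$ and $\sigma$, and put
\[
\ba:=(F',A),\qquad L_\xi\varphi:=F'(\xi)\cdot D\varphi+\tr(A(\xi)D^2\varphi),\qquad\cH_I[\varphi]:=\esssup_{\xi\in I}L_\xi\varphi.
\]
The diameter of the essential image of $\ba|_I$ is denoted by $\osc_I\ba$.

\subsection{Viscosity solutions of \eqref{HJB}}
For each initial datum $\varphi\in C_b(\R^d)$, Equation \eqref{HJB} has a unique bounded continuous viscosity solution $G^I_t\varphi$. The comparison principle holds for bounded sub- and supersolutions on any finite time interval; see \cite{CrIsLi92} and \cite[Section 2.2]{AEJ}. Let $X$ be the space of continuous functions with finite norm $\int\sup_{x+[-1,1]^d}|\varphi|\dd x$. It is called $C_b\cap L^\infty_{\rm int}$ in \cite{AEJ}. By \cite[Corollary 36]{AEJ}, $G^I_t$ is a strongly continuous semigroup of continuous operators on $X$.

\subsection{Entropy solutions of \eqref{E}}
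The following is a compact way to write \cite[Definition 12]{AEJ}, the $L^\infty$ version of the definition in \cite{ChPe03}.

\begin{definition}[Entropy solutions]\label{def:entropy}
A bounded $u\in C(\R^+;L^1_{\rm loc}(\R^d))$ is an entropy solution of \eqref{E} if there is $p\in L^2_{\rm loc}(\R^d\times\R^+,\R^K)$ such that
\begin{enumerate}[\rm(a)]
\item $\sum_i\partial_{x_i}\int_0^u\beta\sigma_{ij}\dd\xi=\beta(u)p_j$ for all $\beta\in C(\R)$ and $j=1,\dots,K$;
\item for all convex $\eta\in C^2(\R)$ and $0\le\phi\in C_c^\infty(\R^d\times\R^+)$,
\begin{multline*}
\iint\Big(\eta(u)\partial_t\phi+\int_0^u\eta'(\xi)L_\xi\phi\dd\xi\Big)\dd x\dd t+\int\eta(u_0)\phi(\cdot,0)\dd x\\
\ge\iint\eta''(u)|p|^2\phi\dd x\dd t.
\end{multline*}
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 13]{AEJ}}]\label{thm:wp}
Under \eqref{H1}, Problem \eqref{E} has exactly one entropy solution $u(\cdot,t)=S_tu_0$ for each $u_0\in L^\infty(\R^d)$.
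\end{theorem}

Entropy solutions solve \eqref{E} in distributions, and constants are entropy solutions. We will also use a notion which is a priori weaker.

\begin{definition}[Kruzhkov solutions]
A bounded $u\in C(\R^+;L^1_{\rm loc}(\R^d))$ is a Kruzhkov solution of \eqref{E} if $u(\cdot,0)=u_0$ and \eqref{intro-K} holds in distributions on $\R^d\times(0,\infty)$ for every $k\in\R$.
\end{definition}

\subsection{The dual inequalities}

\begin{definition}[Dual family]
A semigroup $T_t$ on $L^\infty(\R^d)$ satisfies the dual inequalities if \eqref{star} holds for all segments $I$, $u_0,v_0\in L^\infty_I$, $0\le\varphi\in X$ and $t\ge0$.

We call $\{G^I_t\}$ the dual family of $T_t$ if in addition each $G^I_t$ is minimal: whenever a strongly continuous semigroup $H_t$ of continuous operators on $X$ can replace $G^I_t$ in \eqref{star}, we have $G^I_t\varphi\le H_t\varphi$ for all $0\le\varphi\in X$ and $t\ge0$.
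\end{definition}

\begin{theorem}[{\cite[Corollary 37]{AEJ}}]\label{thm:AEJ}
Under \eqref{H1}, $\{G^I_t\}$ is the dual family of $S_t$.
\end{theorem}

\begin{remark}\label{rem:Cb}
The dual inequalities extend to all $0\le\varphi\in C_b(\R^d)$. Indeed, take $0\le\varphi_n\uparrow\varphi$ with $\varphi_n\in C_c(\R^d)$ and use $G^I_t\varphi_n\le G^I_t\varphi$.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{Duality in both directions}
We say that \eqref{R} holds on an interval if, for a.e.\ $\xi$ in this interval,
\begin{equation}\label{R}\tag{R}
\lim_{r\to0^+}\osc_{[\xi-r,\xi+r]}\ba=0.
\end{equation}
Equivalently, $\ba$ has an a.e.\ continuous representative there (take the essential upper limit of each component). By Lebesgue's criterion, this means that $\ba$ has a locally Riemann integrable representative.

\begin{theorem}[Rigidity of the dual inequalities]\label{thm:rigid}
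Assume \eqref{H1}, $m<M$, and \eqref{R} on $[m,M]$. Let $T_t$ be a semigroup on $L^\infty(\R^d)$ that satisfies the dual inequalities and
\[
T_tm=m,\qquad T_tM=M\qquad\forall t\ge0.
\]
Then $T_tu_0=S_tu_0$ for all $u_0\in L^\infty_{[m,M]}$ and $t\ge0$.
\end{theorem}

The proof is in Section \ref{sec:rigid}. It gives the two-sided form of Theorem \ref{thm:AEJ}.

\begin{corollary}[Two-sided duality]\label{cor:duality}
Under \eqref{H1}, the following are equivalent.
\begin{enumerate}[\rm(I)]
\item Condition \eqref{R} holds on $\R$.
\item $S_t$ is the only semigroup on $L^\infty(\R^d)$ that fixes the constants and satisfies the dual inequalities.
\item $S_t$ is the only weakly-$\star$ continuous semigroup on $L^\infty(\R^d)$ that fixes the constants and has dual family $\{G^I_t\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:AEJ}, $S_t$ has all the listed properties. Theorem \ref{thm:rigid} gives (I)$\Rightarrow$(II), and (II)$\Rightarrow$(III) is immediate. If (I) fails, then the semigroup $\tilde S_t$ of Proposition \ref{prop:rough} below has dual family $\{G^I_t\}$ by Theorem \ref{thm:AEJ}. So (III) fails.
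\end{proof}

\subsection{Optimality of the assumptions}
Without \eqref{R}, the dual family does not even determine the equation.

\begin{proposition}[Necessity of \eqref{R}]\label{prop:rough}
Assume \eqref{H1} and that \eqref{R} fails on $[m,M]$. Then there is $(\tilde F,\tilde A)$ satisfying \eqref{H1} that defines the same $G^I_t$ for every segment $I$, and whose entropy solution semigroup $\tilde S_t$ differs from $S_t$ on $L^\infty_{[m,M]}$.
\end{proposition}

A normalization is needed as well, even for a smooth and strictly convex flux.

\begin{proposition}[One fixed constant is not enough]\label{prop:burgers}
Let $d=1$, $F(u)=u^2/2$ and $A\equiv0$. There is a weakly-$\star$ continuous semigroup $T_t\ne S_t$ on $L^\infty(\R)$ with $T_t0=0$ whose dual family is $\{G^I_t\}$.
\end{proposition}

\begin{remark}
Proposition \ref{prop:burgers} answers the question of \cite[Remark 39(b)]{AEJ} in its original wording. We do not address whether the normalization is automatic for some particular coefficients.
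\end{remark}

Both propositions are proved in Section \ref{sec:examples}.

\subsection{Kruzhkov's inequalities for anisotropic diffusions}
The last result does not require \eqref{R}.

\begin{theorem}[Kruzhkov solutions are entropy solutions]\label{thm:kruzhkov}
Assume \eqref{H1} and $u_0\in L^\infty(\R^d)$. Every Kruzhkov solution $u$ of \eqref{E} is an entropy solution. In particular $u(\cdot,t)=S_tu_0$, and Kruzhkov solutions are unique.
\end{theorem}

The proof occupies Sections \ref{sec:level} and \ref{sec:dissipation}.

\section{Proofs}\label{sec:proofs}

We begin with Theorem \ref{thm:kruzhkov}, since it is the last step in the proof of Theorem \ref{thm:rigid}. The two counterexamples are independent of the rest and come at the end.

\subsection{Regularity of the level sets of Kruzhkov solutions}\label{sec:level}

Let $u$ be a Kruzhkov solution. Write $z=(x,t)\in\R^{d+1}$ and $\cO=\R^d\times(0,\infty)$. Choose $m,M$ with $m+1\le u\le M-1$ in $\cO$, and extend $u$ by $m$ outside $\cO$. For $\xi,k\in[m,M]$ and intervals $J\subset[m,M]$, set
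\[
\chi_\xi:=\one_{\{u>\xi\}},\qquad P_\xi:=\partial_t+F'(\xi)\cdot D-\tr(A(\xi)D^2),\qquad P_J:=\int_JP_\xi\dd\xi,
\]
and define a distribution on $\R^{d+1}$ by
\begin{equation}\label{def-mu}
\mu_k:=-\int_k^MP_\xi\chi_\xi\dd\xi.
\end{equation}
Inequality \eqref{intro-K} with $k=m$ and $k=M$ shows that $u$ solves the equation in distributions, that is, $\mu_m=0$ in $\cO$. Since $2(u-k)^+=|u-k|+u-k$, each $\mu_k$ is a nonnegative measure in $\cO$. Cutting off near $t=0$ and using the time continuity of $u$, we get
\begin{equation}\label{mu-initial}
\int_\cO\phi\dd\mu_k=\langle\mu_k,\phi\rangle+\int(u_0-k)^+\phi(\cdot,0)\dd x,\qquad 0\le\phi\in C_c^\infty(\R^{d+1}).
\end{equation}
So $\mu_k$ is a signed measure on $\R^{d+1}$, and its total variation on unit balls is bounded uniformly in $k$ and in the ball. For functions and measures on $\R^{d+1}$ we use the norm
\[
\|f\|:=\int\e^{-|z|}|f|\dd z.
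\]
Then $\sup_k\|\mu_k\|<\infty$. We measure sets $I\subset(m,M)$ of levels by the finite measure
\[
\lambda(I):=|I|+\|\one_{\{u\in I\}}\|.
\]
If $I$ is an interval, then
\begin{equation}\label{levels}
\|\chi_k-\chi_{k'}\|\le\lambda(I)\qquad\forall k,k'\in I.
\end{equation}

An \emph{averaging operator} $R$ is the convolution with a probability measure $\kappa$ on $\R^{d+1}$, and we set $[R]:=\int\e^{|y|}\dd\kappa(y)$. Averaging operators commute with each other and with derivatives. They satisfy $\|Rf\|\le[R]\|f\|$ and $[RR']\le[R][R']$.

For $r\ge0$, $\e^{-rP_J}$ is the averaging operator of the possibly degenerate Gaussian with mean $r(\int_JF',|J|)$ and covariance $2r\int_JA$ in $x$. Thus $[\e^{-rP_J}]\le C\e^{Cr|J|}$, and $[\e^{-rP_J}]\to1$ as $r|J|\to0$. The resolvent
\[
V=(1+sP_J)^{-1}:=\int_0^\infty\e^{-r}\e^{-rsP_J}\dd r,\qquad s>0,
\]
is also an averaging operator. It satisfies $sP_JV=1-V$, and $[V]\to1$ as $s|J|\to0$. Fix $\lambda_0\in(0,1]$ such that $[V]\le2$ whenever $s,|J|\le\lambda_0$. We call a nonempty open interval $I\subset(m,M)$ \emph{small} if $\lambda(I)\le\lambda_0$.

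The next lemma builds a mollifier adapted to the operators $P_J$, $J\subset I$, that moves the level sets by only $O(\lambda(I))$. No nondegeneracy is needed.

\begin{lemma}[Adapted mollifiers]\label{lem:reg}
There are a constant $C_*$ and, for each small $I$, an averaging operator $R_I$ such that for all $k\in I$ and $J=(\alpha,\beta)\subset I$,
\begin{align}
\|R_I(\mu_\beta-\mu_\alpha)\|_{L^\infty}&\le C_*/\lambda(I),\label{reg1}\\
\|P_JR_I\chi_k\|&\le C_*,\label{reg2}\\
\|R_I\chi_k-\chi_k\|&\le C_*\lambda(I).\label{reg3}
\end{align}
Moreover $[R_I]\le C_*$, and $[R_I]\to1$ as $\lambda(I)\to0$.
\end{lemma}

\begin{proof}
All $P_J$ lie in a vector space of dimension $n:=1+d+d(d+1)/2$. Let $N:=6n2^n$.

\smallskip\noindent{\bf 1)} \emph{Construction.}
Let $I$ be small and $s:=\lambda(I)$. Removing the $N$-quantiles of $\lambda|_I$ splits $I$ into at most $N$ open intervals $I'$ with $\lambda(I')\le s/N$. We call them the children of $I$. The operators $P_J$ with $J$ contained in a child form a compact set. Choose in this set a basis $Q_1,\dots,Q_l$ of its span, $l\le n$, whose determinant has maximal modulus. By Cramer's rule, each element of the set has coordinates in $[-1,1]$. Hence $P_J$ has coordinates in $[-N,N]$ for every interval $J\subset I$. Define
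\[
V_i:=(1+sQ_i)^{-1},\qquad R_I:=V_1\cdots V_l.
\]
Then $[R_I]\le2^n$, and $[R_I]\to1$ as $s\to0$. Since $Q_iR_I=s^{-1}(1-V_i)\prod_{j\ne i}V_j$, this operator has norm at most $2/s$ on $L^\infty$ and at most $2^{n+1}/s$ for $\|\cdot\|$.

\smallskip\noindent{\bf 2)} \emph{Proof of \eqref{reg1} and \eqref{reg2}.}
Write $P_{J\cap(-\infty,v)}=\sum_ic_i(v)Q_i$, where $c_i$ is continuous and $|c_i|\le N$. Testing \eqref{def-mu} and using Fubini's theorem, we find
\[
\mu_\beta-\mu_\alpha=\int_JP_\xi\chi_\xi\dd\xi=\sum_iQ_i\big(c_i(u)\big).
\]
This gives \eqref{reg1} with constant $2nN$. It also gives
\[
P_J\chi_k=\mu_\beta-\mu_\alpha+\sum_iQ_i\big(c_i(M)\chi_k-c_i(u)\big).
\]
The function $c_i(M)\chi_k-c_i(u)$ is bounded by $2N$ and vanishes where $u\notin I$, so its norm is at most $2Ns$. Therefore
\begin{equation}\label{C1}
\|P_JR_I\chi_k\|\le2^{n+1}\sup_\xi\|\mu_\xi\|+2^{n+2}nN=:C_1.
\end{equation}

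\smallskip\noindent{\bf 3)} \emph{Proof of \eqref{reg3}.}
Let $\rho$ be a smooth probability density supported in the unit ball of $\R^{d+1}$. Convolution with $\rho$ has norm at most $\e$. Set $f_k:=\rho*\chi_k$ and
\[
\Theta:=\sup\big\{\|R_If_k-f_k\|/\lambda(I):\ I\text{ small},\ k\in I\big\}.
\]
For any $g\in C_b^\infty(\R^{d+1})$ we have $V_ig-g=-sV_iQ_ig$. By telescoping, for any choice of $g_1,\dots,g_l\in C_b^\infty(\R^{d+1})$,
\begin{equation}\label{telescope}
\|R_If_k-f_k\|\le2^n\sum_i\|V_if_k-f_k\|\le2^n\sum_i\big(3\|f_k-g_i\|+2s\|Q_ig_i\|\big).
\end{equation}
The choice $g_i=f_k$ shows that $\Theta<\infty$, with a bound depending on $\rho$.

We now make a better choice. By construction $Q_i=P_J$ with $J$ contained in a child $I'$, and $I'$ is itself small. Pick $k'\in I'$ and let $g_i:=R_{I'}f_{k'}$. Then $\|Q_ig_i\|\le\e C_1$ by \eqref{C1} for $I'$. By \eqref{levels},
\[
\|f_k-g_i\|\le\|f_k-f_{k'}\|+\Theta\lambda(I')\le\e s+\Theta s/N.
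\]
Inserting this in \eqref{telescope} and taking the supremum, we get
\[
\Theta\le n2^n(3\e+2\e C_1)+\Theta/2.
\]
So $\Theta$ is bounded independently of $\rho$. Letting $\rho$ tend to the Dirac mass gives \eqref{reg3}.
\end{proof}

From now on $I_\delta=I_\delta(k):=(k-\delta,k+\delta)$. We call $k\in(m,M)$ \emph{regular} if it is a Lebesgue point of $\sigma$ and $\lambda'(k):=\lim_{\delta\to0}\lambda(I_\delta)/(2\delta)$ exists and is finite. Almost every $k$ is regular, and $\int_I\lambda'\dd k\le\lambda(I)$. We will twice use the function $B(r):=3r^2-2r^3$. For $r\in[0,1]$ and $\chi\in\{0,1\}$,
\begin{equation}\label{B}
B'(r)=6r(1-r)\le6|r-\chi|,\qquad|B(r)-\chi|\le\tfrac32|r-\chi|.
\end{equation}

\begin{lemma}[Finite directional perimeter]\label{lem:perimeter}
For every regular $k$, the distribution $q_k:=\sigma(k)^\T D\chi_k$ is an $\R^K$-valued measure. Moreover $\|q_k\|\le C\lambda'(k)$ with $C$ independent of $k$.
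\end{lemma}

\begin{proof}
Take $\delta$ such that $I=I_\delta$ is small, and let $h:=\e^{-\delta P_I}\chi_k$. With $g:=R_I\chi_k$ we have $\e^{-\delta P_I}g-g=-\int_0^\delta\e^{-rP_I}P_Ig\dd r$. So \eqref{reg2} and \eqref{reg3} give
\[
\|h-\chi_k\|\le C\|g-\chi_k\|+C\delta\|P_Ig\|\le C\lambda(I).
\]
The Gaussian defining $h$ has covariance $4\delta^2\bar A$, where $\bar A$ is the mean of $A$ over $I$. Gaussian integration by parts gives $|\bar A^{1/2}Dh|\le1/(2\delta)$. By \eqref{B},
\[
\|\bar A^{1/2}DB(h)\|\le\frac3\delta\|h-\chi_k\|\le C\frac{\lambda(I)}\delta.
\]
As $\delta\to0$, we have $B(h)\to\chi_k$ in $L^1_{\rm loc}$ and $\bar A\to A(k)$. By lower semicontinuity, $\|A(k)^{1/2}D\chi_k\|\le C\lambda'(k)$. Finally, $\sigma(k)^\T=OA(k)^{1/2}$ for a matrix $O$ of operator norm at most one.
\end{proof}

\subsection{Parabolic dissipation: Proof of Theorem \ref{thm:kruzhkov}}\label{sec:dissipation}

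On $\R^{d+1}\times(m,M)$ we consider three Radon measures: $\mu:=\mu_\xi\dd\xi$, $q:=q_\xi\dd\xi$, and the image $\nu$ of Lebesgue measure on $\cO$ under $z\mapsto(z,u(z))$. By Lemma \ref{lem:perimeter},
\begin{equation}\label{slab}
\int_{\R^{d+1}\times I}\e^{-|z|}\dd(|\mu|+|q|+\nu)\le C\lambda(I)
\end{equation}
for all intervals $I\subset(m,M)$. On $\cO\times(m,M)$, let $\dot\mu,\dot q,\dot\nu$ be their densities with respect to $\pi:=\mu+|q|+\nu$. The key point is the following inequality, with constant exactly one.

\begin{lemma}[Sharp dissipation bound]\label{lem:sharp}
We have $|\dot q|^2\le\dot\mu\,\dot\nu$ $\pi$-a.e.\ in $\cO\times(m,M)$.
\end{lemma}

\begin{proof}
We argue by contradiction. The plan is to mollify in a thin layer around a bad level. An energy identity will force the mollified gradient to be small, while \eqref{reg3} will force it to be large.

\smallskip\noindent{\bf 1)} \emph{Choice of a level.}
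Suppose that the inequality fails on a set of positive measure. Using countably many parameters and inner regularity, we find a unit vector $e\in\R^K$, numbers $a,b>0$ with $ab<1$, and a compact set $Z\subset\cO\times(m,M)$ such that $q^e:=e\cdot q$ satisfies
\[
q^e(Z)>0,\qquad\nu\le aq^e\quad\text{and}\quad0\le\mu\le bq^e\quad\text{on }Z.
\]
Take smooth functions $0\le\phi_j\le1$, supported in a fixed compact subset of $\cO\times(m,M)$, with $\phi_j\to\one_Z$ pointwise. Take smooth compactly supported functions $0\le\gamma_j\le b$ that converge in $L^1(Z,q^e)$ to the density of $\mu|_Z$ with respect to $q^e|_Z$. Then the total mass of
\[
E_j:=\phi_j\big((\nu-aq^e)^++|\mu-\gamma_jq^e|\big)
\]
tends to zero. The limit
\[
\veps_j(k):=\lim_{\delta\to0}\delta^{-1}E_j(\R^{d+1}\times I_\delta(k))
\]
exists for a.e.\ $k$, and its integral is at most twice this mass. Along a subsequence, $\veps_j\to0$ a.e. By dominated convergence, $q^e(Z)=\int q^e_k(Z_k)\dd k$, where $Z_k$ is the section of $Z$ at level $k$. We can therefore fix a regular $k$ such that
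\begin{equation}\label{good-k}
\veps_j(k)\to0\qquad\text{and}\qquad\int\phi_j(\cdot,k)\dd q^e_k\to q^e_k(Z_k)>0.
\end{equation}
We will contradict this by proving that
\begin{equation}\label{goal}
\Big(\int\phi_j(\cdot,k)\dd q^e_k\Big)^2\le C\veps_j(k).
\end{equation}
Here and below $C$ is independent of $j$ and $\delta$, while $C_j$ may depend on $j$.

\smallskip\noindent{\bf 2)} \emph{Mollification.}
Fix $j$, and write $\phi:=\phi_j(\cdot,k)$ and $\gamma:=\gamma_j(\cdot,k)$. Let $\delta$ be small and $I:=I_\delta$, so that $2\delta\le\lambda(I)\le C\delta$. Let $R$ be $R_I$ followed by convolution with a smooth probability density $\rho$. We take $\rho$ supported in $\{|z|\le\delta\}$ and so concentrated that $\|\rho*\chi_k-\chi_k\|\le\delta$. The kernel $\kappa$ of $R$ is smooth, it is $O(\e^{-|z|})$ together with its derivatives, and $[R]\to1$ as $\delta\to0$. For $\xi\in I$, set
\[
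f(z,\xi):=R\chi_\xi(z),\quad g:=f(1-f),\quad\hat\mu(z,\xi):=R\mu_\xi(z),\quad\hat q:=(\sigma(\xi)e)\cdot Df.
\]
Then $\hat q(\cdot,\xi)=Rq^e_\xi$ for a.e.\ $\xi$. For each $z$, $\hat\nu(z,\cdot):=-\partial_\xi f(z,\cdot)$ is a nonnegative measure on $I$ of mass at most one. It is the convolution of $\nu$ with $\kappa$ in the variable $z$. By \eqref{def-mu}, $\hat\mu$ is Lipschitz in $\xi$ and $\partial_\xi\hat\mu=P_\xi f$. By \eqref{levels}, \eqref{reg3} and \eqref{reg1}, for $\xi,\xi'\in I$ and all $z$,
\begin{equation}\label{bounds}
\|g(\cdot,\xi)\|\le\|f(\cdot,\xi)-\chi_k\|\le C\delta,\qquad|\hat\mu(z,\xi)-\hat\mu(z,\xi')|\le\frac{C_*}{2\delta}.
\end{equation}

Let $r_1(z,\cdot)$ be the measure on $I$ obtained by convolving $(\nu-aq^e)^+$ with $\kappa$ in $z$, and let $r_2:=|\hat\mu-\gamma\hat q|$. Then
\begin{equation}\label{pointwise}
\hat\nu\le a\hat q^+\dd\xi+r_1,\qquad\hat\mu^+\le b\hat q^++r_2.
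\end{equation}
Define $r(z):=\delta^{-1}\big(r_1(z,I)+\int_Ir_2(z,\xi)\dd\xi\big)$. We claim that
\begin{equation}\label{error}
\limsup_{\delta\to0}\int\phi\,r\dd z\le\veps_j(k).
\end{equation}
Indeed, $r_2\le|R(\mu_\xi-\gamma q^e_\xi)|+|R(\gamma q^e_\xi)-\gamma Rq^e_\xi|$. Since $\phi$ has compact support,
\[
|\phi(z+y)-\phi(z)|+\phi(z+y)|\gamma(z+y)-\gamma(z)|\le C_j(\e^{|y|}-1)\e^{-|z|}.
\]
Moving the convolution onto the smooth factors and using \eqref{slab}, we obtain
\[
\delta\int\phi\,r\dd z\le\int_{\R^{d+1}\times I}\phi\dd\big((\nu-aq^e)^++|\mu-\gamma q^e|\big)+C_j([R]-1)\delta.
\]
Replacing $\phi,\gamma$ by $\phi_j,\gamma_j$ on the right costs at most $C_j\delta^2$, again by \eqref{slab}. This proves \eqref{error}.

\smallskip\noindent{\bf 3)} \emph{The energy identity.}
Let $\psi(\xi):=(1-|\xi-k|/\delta)^+$, so that $\int\psi=\delta$ and $|\psi'|\le1/\delta$. Set
\[
W:=\iint\phi\psi\hat q^2\dd z\dd\xi<\infty.
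\]
The classical chain rule in $z$ gives
\[
2\hat q^2\le2|\sigma^\T Df|^2=P_\xi g+(2f-1)\partial_\xi\hat\mu.
\]
We multiply by $\phi\psi$ and integrate by parts in $z$ and $\xi$:
\begin{multline*}
2W\le-\iint\psi g\,(\partial_t\phi+L_\xi\phi)\dd z\dd\xi-\iint\phi\psi'(2f-1)\hat\mu\dd z\dd\xi\\
+2\int\phi\Big(\int_I\psi\hat\mu\dd\hat\nu\Big)\dd z.
\end{multline*}
The first term is at most $C_j\delta$. In the second we replace $\hat\mu$ by $\gamma\hat q$, at a cost of at most $\int\phi\,r\dd z$. What remains contains the exact derivative $(2f-1)\hat q=-(\sigma e)\cdot Dg$. So by \eqref{bounds},
\[
\Big|\iint\phi\gamma\psi'(2f-1)\hat q\dd z\dd\xi\Big|=\Big|\iint\psi'g\,(\sigma e)\cdot D(\phi\gamma)\dd z\dd\xi\Big|\le C_j\delta.
\]
Hence
\begin{equation}\label{energy}
W\le\int\phi\Big(\int_I\psi\hat\mu\dd\hat\nu\Big)\dd z+\int\phi\,r\dd z+C_j\delta.
\end{equation}

\smallskip\noindent{\bf 4)} \emph{The product term.}
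We claim that for every $z$,
\begin{equation}\label{product}
\int_I\psi\hat\mu\dd\hat\nu\le ab\int_I\psi\hat q^2\dd\xi+Cr(z).
\end{equation}
Let $\Lambda:=\max\{C_*,16b/a\}$ and $\bar\mu:=\sup_I\hat\mu(z,\cdot)$.

Suppose first that $\bar\mu\le\Lambda/\delta$. Then
\[
\hat\mu^+\hat q^+\le b\hat q^2+\frac{\Lambda}{b\delta}r_2.
\]
This is clear where $b\hat q^+\ge\Lambda/\delta$, and elsewhere it follows from the second inequality in \eqref{pointwise}. The first inequality in \eqref{pointwise} gives $\hat\mu\hat\nu\le a\hat\mu^+\hat q^+\dd\xi+(\Lambda/\delta)r_1$, and \eqref{product} follows.

Suppose now that $\bar\mu>\Lambda/\delta$. By \eqref{bounds}, $\hat\mu\ge\bar\mu/2\ge\Lambda/(2\delta)$ on $I$. By \eqref{pointwise}, at each $\xi$ either $\hat\mu\le2r_2$ or $\hat\mu\le2b\hat q^+$. In the latter case $\hat\mu\le4b^2\hat q^2/\hat\mu\le8b^2\delta\hat q^2/\Lambda$. Since $\hat\nu$ has mass at most one,
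\[
\int_I\psi\hat\mu\dd\hat\nu\le\bar\mu\le\frac2\delta\int_I\psi\hat\mu\dd\xi\le4r(z)+\frac{16b^2}\Lambda\int_I\psi\hat q^2\dd\xi.
\]
As $16b^2/\Lambda\le ab$, this proves \eqref{product}.

Since $ab<1$, the estimates \eqref{error}, \eqref{energy} and \eqref{product} yield
\begin{equation}\label{upper}
\limsup_{\delta\to0}W\le C\veps_j(k).
\end{equation}

\smallskip\noindent{\bf 5)} \emph{The lower bound.}
By \eqref{B}, \eqref{bounds} and the Lebesgue point property of $k$,
\[
\frac6\delta\iint\phi\psi g\hat q\dd z\dd\xi=-\frac1\delta\iint\psi B(f)\,(\sigma(\xi)e)\cdot D\phi\dd z\dd\xi\longrightarrow\int\phi\dd q^e_k
\]
as $\delta\to0$. By the Cauchy-Schwarz inequality, the square of the left-hand side is at most
\[
W\cdot\frac{36}{\delta^2}\iint\phi\psi g^2\dd z\dd\xi\le CW.
\]
Here we used $g^2\le g$, \eqref{bounds}, and the bound $\phi\le C\e^{-|z|}$, which is uniform in $j$. Together with \eqref{upper}, this gives \eqref{goal} and contradicts \eqref{good-k}.
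\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kruzhkov}]
By Lemma \ref{lem:sharp}, $\dot q=0$ where $\dot\nu=0$. Let $p:=\dot q/\dot\nu$ on $\{\dot\nu>0\}$. Then
\begin{equation}\label{p}
q=p\,\nu\quad\text{and}\quad|p|^2\nu\le\mu\qquad\text{on }\cO\times(m,M).
\end{equation}
Since $\nu$ is carried by the graph of $u$, we may regard $p$ as a function of $z$. By \eqref{slab} and \eqref{p}, $\int_\cO|p|^2\e^{-|z|}\dd z<\infty$, so $p\in L^2_{\rm loc}(\R^d\times\R^+)$. For $\beta\in C(\R)$ we have in $\cO$
\[
\sum_i\partial_{x_i}\int_0^u\beta\sigma_{ij}\dd\xi=\sum_i\partial_{x_i}\int_m^M\beta\sigma_{ij}\chi_\xi\dd\xi=\int_m^M\beta(\xi)(q_\xi)_j\dd\xi=\beta(u)p_j.
\]
This is Definition \ref{def:entropy}(a). For (b), write $\eta'(\xi)=\eta'(m)+\int_m^\xi\eta''(k)\dd k$. By \eqref{def-mu} and \eqref{mu-initial}, the left-hand side of (b) equals
\[
\eta'(m)\int_\cO\phi\dd\mu_m+\int_{\cO\times(m,M)}\eta''(\xi)\phi(z)\dd\mu.
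\]
The first term vanishes. The second is at least $\int_\cO\eta''(u)|p|^2\phi\dd z$ by \eqref{p}. So $u$ is an entropy solution, and Theorem \ref{thm:wp} applies.
\end{proof}

\subsection{Barriers for \eqref{HJB}}

We now fix a segment $[m,M]$ and set $w(x):=\e^{-\sqrt{1+|x|^2}}$. There is $C_0\ge0$ such that $\cH_I[w]\le C_0w$ for all segments $I\subset[m,M]$.

\begin{lemma}\label{lem:barrier}
Assume \eqref{H1}, and let $I\subset[m,M]$ be a segment.
\begin{enumerate}[\rm(i)]
\item We have $G^I_t1=1$, $G^I_tw\le\e^{C_0t}w$, and $G^I_t\varphi\le\varphi+t\sup\cH_I[\varphi]$ for $\varphi\in C_b^\infty(\R^d)$.
\item If $\varphi\in\R+C_c^\infty(\R^d)$, then $G^I_t\varphi\le\varphi+t\cH_I[\varphi]+o(t)w$ as $t\to0^+$, with $o(t)$ independent of $x$.
\item If $0\le\varphi\in C_c^\infty(\R^d)$ and $t\le1$, then $\int G^I_t\varphi\dd x\le\int\varphi\dd x+C\osc_I\ba$, with $C$ independent of $I$.
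\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by comparison. Next, suppose that $\phi\in C_b^\infty(\R^d\times[0,\tau])$ satisfies $\phi(\cdot,0)=\varphi$ and $\cH_I[\phi]-\partial_t\phi\le\veps w$ with $\veps\ge0$. Since $\cH_I$ is sublinear, $\phi+\veps t\e^{C_0t}w$ is a supersolution. Hence
\begin{equation}\label{barrier}
G^I_t\varphi\le\phi(\cdot,t)+\veps t\e^{C_0t}w,\qquad t\le\tau.
\end{equation}
For (ii), fix $\veps>0$ and choose $g\in C_c^\infty(\R^d)$ with $|g-\cH_I[\varphi]|\le\veps w/2$. Then \eqref{barrier} applies to $\phi=\varphi+tg$ if $\tau$ is small.

For (iii), choose $\xi\in I$ with $\ba(\xi)$ in the essential image of $\ba|_I$, and let $\phi(\cdot,t)=\e^{tL_\xi}\varphi$. This is the convolution of $\varphi$ with a Gaussian. So $\int\phi(\cdot,t)\dd x=\int\varphi\dd x$, and $|D\phi|+|D^2\phi|\le Cw$ for $t\le1$. Then \eqref{barrier} applies with $\veps=C\osc_I\ba$.
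\end{proof}

\subsection{Rigidity: Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Let $\cD:=L^\infty_{[m,M]}$, and let $\cD_c$ be the set of $u\in\cD$ that equal $m$ outside a bounded set. Let $\Pi u:=(u\vee m)\wedge M$. In this subsection $u$ and $v$ are functions of $x$ only, and unmarked integrals are over $\R^d$. By Remark \ref{rem:Cb} and Lemma \ref{lem:barrier}(i),
\begin{align}
\|T_tu-T_tv\|_{L^1}&\le\|u-v\|_{L^1}&&\forall u,v\in L^\infty(\R^d),\label{contr}\\
\int|T_tu-T_tv|w&\le\e^{C_0t}\int|u-v|w&&\forall u,v\in\cD.\label{wcontr}
\end{align}
Both $\cD_c$ and the continuous elements of $\cD$ are dense in $\cD$ for the norm of $L^1(w\dd x)$.

Given $n\ge1$, set $\delta:=(M-m)/n$, $k_j:=m+j\delta$ and $I_j:=[k_j-\delta,k_{j+1}+\delta]\cap[m,M]$. By \eqref{R} and dominated convergence,
\begin{equation}\label{riemann}
\delta\sum_{j=0}^{n-1}\osc_{I_j}\ba\le\int_m^M\osc_{[\xi-2\delta,\xi+2\delta]}\ba\dd\xi\to0\qquad\text{as }n\to\infty.
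\end{equation}
This is the only consequence of \eqref{R} that we use.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We show that the orbits starting in $\cD$ are Kruzhkov solutions.

\smallskip\noindent{\bf 1)} \emph{Every constant in $[m,M]$ is fixed.}
Let $t\le1$, $0\le\varphi\in C_c^\infty(\R^d)$ and $k=k_i$. By \eqref{star} and Lemma \ref{lem:barrier}(iii),
\[
\int|T_tk-m|\varphi\le\sum_{j<i}\int|T_tk_{j+1}-T_tk_j|\varphi\le(k-m)\int\varphi+C\delta\sum_j\osc_{I_j}\ba.
\]
Refining the partition and using \eqref{riemann}, we get $|T_tk-m|\le k-m$. In the same way $|M-T_tk|\le M-k$, so $T_tk=k$. This extends to all $k\in[m,M]$ by \eqref{wcontr}, and to all $t$ by the semigroup property.

\smallskip\noindent{\bf 2)} \emph{Consistency for continuous data.}
Let $0\le\varphi\in C_c^\infty(\R^d)$, and let $I\subset[m,M]$ be a segment. For $u,v\in L^\infty_I$, Lemma \ref{lem:barrier}(ii) gives
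\begin{equation}\label{local}
\int|T_hu-T_hv|\varphi\le\int|u-v|\big(\varphi+h\cH_I[\varphi]\big)+o(h)\qquad\text{as }h\to0^+.
\end{equation}
Taking $I=[m,M]$, we see that the left-hand side is $o(h)$ whenever $u,v\in\cD$ agree on $\supp\varphi$. Comparing $u$ and $v$ with their truncations to $I$, we conclude that \eqref{local} holds for all $u,v\in\cD$ that take values in $I$ on $\supp\varphi$.

For $u\in\cD$ define
\[
\Phi_h(u):=\frac1h\int(T_hu-u)\varphi,\qquad\Phi(u):=\int\!\!\int_m^{u(x)}L_\xi\varphi\dd\xi\dd x.
\]
Since $\int L_\xi\varphi=0$, the lower limit $m$ may be replaced by any other constant.

Let $v\in\cD$ be continuous and $v_j:=v\wedge k_j$. Choose a smooth $0\le\theta\le1$, supported in $\{v>k_j-\delta\}$ and equal to one near $\{v\ge k_j\}\cap\supp\varphi$. On the support of $(1-\theta)\varphi$ we have $v_j=v_{j+1}$. On the support of $\theta\varphi$ both functions take values in $I_j$. Moreover $\theta\varphi=\varphi$ near every point where $v_j\ne v_{j+1}$. Using the two weights $(1-\theta)\varphi$ and $\theta\varphi$, we obtain
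\[
\int|T_hv_{j+1}-T_hv_j|\varphi\le\int(v_{j+1}-v_j)\big(\varphi+h\cH_{I_j}[\varphi]\big)+o(h).
\]
Now $v_{j+1}-v_j=\int_{k_j}^{k_{j+1}}\one_{\{v>\xi\}}\dd\xi$, and for a.e.\ $\xi\in I_j$,
\[
\cH_{I_j}[\varphi]\le L_\xi\varphi+(|D\varphi|+|D^2\varphi|)\osc_{I_j}\ba.
\]
We sum over $j$, let $h\to0^+$, and then let $n\to\infty$ using \eqref{riemann}. This gives the first inequality below. The second follows in the same way from the functions $v\vee k_j$:
\begin{align*}
\int|T_hv-m|\varphi&\le\int(v-m)\varphi+h\Phi(v)+o(h),\\
\int|M-T_hv|\varphi&\le\int(M-v)\varphi-h\Phi(v)+o(h).
\end{align*}
Dropping the absolute values gives the first statement below, and adding the two inequalities gives the second:
\begin{equation}\label{consistent}
\Phi_h(v)\to\Phi(v),\qquad\int|T_hv-\Pi T_hv|\varphi=o(h).
\end{equation}

\smallskip\noindent{\bf 3)} \emph{Maximum principle, conservation and monotonicity.}
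Fix $R\ge1$. Take a continuous $v\in\cD$ equal to $M$ on $B_R$ and to $m$ outside $B_{R+1}$. Take $0\le\varphi\le1$ in $C_c^\infty(\R^d)$ equal to one on $B_{R+2}$. Then $\Phi(v)=0$, and \eqref{consistent} gives
\[
\int(\Pi T_hv-m)\ge\int(v-m)-\veps_R(h),\qquad0\le\veps_R(h)=o(h).
\]
Let $u\in\cD$ equal $m$ outside $B_R$. Then $u\le v$, and \eqref{contr} gives
\begin{gather*}
\int(\Pi T_hv-\Pi T_hu)\le\int(v-u),\\
\int(\Pi T_hu-m)+\|T_hu-\Pi T_hu\|_{L^1}=\|T_hu-m\|_{L^1}\le\int(u-m).
\end{gather*}
Therefore
\begin{equation}\label{uniform}
\|T_hu-\Pi T_hu\|_{L^1}\le\int(u-m)-\int(\Pi T_hu-m)\le\veps_R(h).
\end{equation}
This bound does not depend on $u$, so it can be iterated.

Let $u^0\in\cD_c$, and take $R$ so large that $u^0=m$ outside $B_{R/2}$. Given $t>0$ and an integer $N$, set $h:=t/N$ and
\[
u^{i+1}:=m+\one_{B_R}(\Pi T_hu^i-m),\qquad\ell_i:=\int_{\R^d\setminus B_R}(\Pi T_hu^i-m).
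\]
The mass $\int(u^i-m)$ does not increase with $i$. Let $0\le\varphi_R\le1$ be smooth, zero on $B_{R/2}$ and one outside $B_R$, with $|D\varphi_R|+|D^2\varphi_R|\le C/R$. By \eqref{star} and Lemma \ref{lem:barrier}(i),
\[
\int(u^{i+1}-m)\varphi_R+\ell_i\le\int|T_hu^i-m|\varphi_R\le\int(u^i-m)\varphi_R+\frac{Ch}R\int(u^0-m).
\]
Hence $\sum_{i<N}\ell_i\le Ct/R$, where $C$ now depends on $u^0$. By \eqref{contr} and \eqref{uniform}, the two quantities
\[
\|T_tu^0-u^N\|_{L^1}\le\sum_{i<N}\|T_hu^i-u^{i+1}\|_{L^1}\qquad\text{and}\qquad\Big|\int(u^0-u^N)\Big|
\]
are at most $N\veps_R(t/N)+Ct/R$. Let $N\to\infty$ and then $R\to\infty$. Since $u^N\in\cD$, we get
\[
T_tu^0\in\cD,\qquad\int(T_tu^0-m)=\int(u^0-m).
\]
If $u\ge v$ in $\cD_c$, then $\|T_tu-T_tv\|_{L^1}\le\int(u-v)=\int(T_tu-T_tv)$, so $T_tu\ge T_tv$. By \eqref{wcontr} and truncation in $x$, $T_t$ maps $\cD$ into itself and preserves order on $\cD$.

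\smallskip\noindent{\bf 4)} \emph{Consistency for all data.}
Let $0\le\varphi\le1$ be in $C_c^\infty(\R^d)$, and let $u\ge v$ in $\cD_c$. Apply \eqref{star} and Lemma \ref{lem:barrier}(ii) to the weights $\varphi$ and $1-\varphi$. By Step 3, $T_hu-T_hv$ is nonnegative and has the same integral as $u-v$. So the two inequalities combine into
\[
|\Phi_h(u)-\Phi_h(v)|\le C\int|u-v|w,\qquad 0<h\le h_0,
\]
where $C$ and $h_0$ do not depend on $u$ and $v$. This extends to all $u,v\in\cD_c$ by comparing both with $u\vee v$, and then to $\cD$ by \eqref{wcontr}. The functional $\Phi$ is Lipschitz for the same norm. By density and \eqref{consistent},
\begin{equation}\label{consistent-all}
\Phi_h(u)\to\Phi(u)\qquad\forall u\in\cD.
\end{equation}

\smallskip\noindent{\bf 5)} \emph{Continuity in time.}
By Step 1 and \eqref{local}, for $v\in\cD$, $k\in[m,M]$ and $0\le\varphi\in C_c^\infty(\R^d)$,
\[
\limsup_{h\to0^+}\int|T_hv-v|\varphi\le2\int|v-k|\varphi.
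\]
If $v$ is continuous, a fine partition of unity gives $T_hv\to v$ in $L^1_{\rm loc}$, and hence in $L^1(w\dd x)$. By \eqref{wcontr}, this extends to all $v\in\cD$. Finally $\int|T_{t+h}v-T_tv|w\le\e^{C_0t}\int|T_hv-v|w$, so the orbits belong to $C(\R^+;L^1_{\rm loc}(\R^d))$.

\smallskip\noindent{\bf 6)} \emph{Conclusion.}
Let $u_0\in\cD$, $u(t):=T_tu_0$ and $k\in[m,M]$. By Steps 1 and 3,
\[
|u(t+h)-k|\le T_h(u(t)\vee k)-T_h(u(t)\wedge k).
\]
With $\varphi$ as in Step 4, \eqref{consistent-all} shows that the upper right derivative of $t\mapsto\int|u(t)-k|\varphi$ is at most
\[
\Phi(u(t)\vee k)-\Phi(u(t)\wedge k)=\int\!\!\int_{u(t)\wedge k}^{u(t)\vee k}L_\xi\varphi\dd\xi\dd x.
\]
Both functions are continuous in $t$, so the inequality holds in distributions in $t$. This is \eqref{intro-K} for nonnegative test functions of product form, and therefore for all nonnegative test functions. The cases $k=m$ and $k=M$ show that $u$ solves the equation in distributions, which gives \eqref{intro-K} for $k\notin[m,M]$. So $u$ is a Kruzhkov solution, and $T_tu_0=S_tu_0$ by Theorem \ref{thm:kruzhkov}.
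\end{proof}

\subsection{Counterexamples: Proofs of Propositions \ref{prop:rough} and \ref{prop:burgers}}\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Let $\Gamma$ be the \emph{essential graph} of $\ba$, that is, the support of the image of Lebesgue measure under $\xi\mapsto(\xi,\ba(\xi))$. Let $\Gamma_\xi$ be its sections. Then $\ba(\xi)\in\Gamma_\xi$ a.e., and the essential image of $\ba|_I$ is the closure of the union of the $\Gamma_\xi$ over the interior of $I$. So $\Gamma$ determines every $\cH_I$. By compactness, the limit in \eqref{R} is the diameter of $\Gamma_\xi$. Hence the Borel set $E$ of those $\xi\in[m,M]$ for which $\Gamma_\xi$ has at least two points has positive measure.

Let $(U_i)_{i\ge1}$ be the members of a countable base of open sets that meet $\Gamma$. Choose Borel sets
\[
E_i\subset\{\xi:(\xi,\ba(\xi))\in U_i\},\qquad0<|E_i|\le2^{-i-1}|E|.
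\]
Then $E':=E\setminus\bigcup_iE_i$ has positive measure. The lexicographic maximum and minimum of $\Gamma_\xi$ are Borel functions of $\xi$, and they are distinct on $E'$. For $\xi\in E'$, let $\tilde\ba(\xi)$ be this maximum if it differs from $\ba(\xi)$, and the minimum otherwise. Outside $E'$, let $\tilde\ba=\ba$.

We have $\tilde\ba(\xi)\in\Gamma_\xi$ a.e., and $\tilde\ba=\ba$ on each $E_i$. So $\tilde\ba$ also has essential graph $\Gamma$, and it defines the same Hamiltonians. Write $\tilde\ba=(\tilde F',\tilde A)$. It is locally bounded, and $\tilde A$ is a.e.\ symmetric, nonnegative and of rank at most $K$. Hence \eqref{H1} holds.

Suppose that $\tilde S_t=S_t$ on $L^\infty_{[m,M]}$ for all $t$. Differentiating the two weak formulations at $t=0$ gives
\[
\int\!\!\int_m^{u_0(x)}(L_\xi-\tilde L_\xi)\varphi\dd\xi\dd x=0\qquad\forall u_0\in L^\infty_{[m,M]},\ \forall\varphi\in C_c^\infty(\R^d).
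\]
Take $u_0=m+(k-m)\one_{B_r}$, divide by $|B_r|$ and let $r\to0$. Since $D\varphi(0)$ and $D^2\varphi(0)$ are arbitrary, $\int_m^k(\ba-\tilde\ba)\dd\xi=0$ for all $k\in[m,M]$. This contradicts $\tilde\ba\ne\ba$ on $E'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:burgers}]
We solve the Burgers equation separately on each half-line, so that mass may leave through $x=0$ but cannot enter.

\smallskip\noindent{\bf 1)} \emph{Construction.}
Let $U_0$ be a primitive of $u_0$. For $\pm x>0$ and $t>0$, set
\[
T_tu_0(x):=\partial_x\min_{\pm y\ge0}\Big\{U_0(y)+\frac{(x-y)^2}{2t}\Big\}.
\]
By the Hopf-Lax formula, the same expression without the constraint on $y$ gives $S_tu_0$.

Let $u_0\in L^\infty_I$, and let $c$ be the point of $I$ closest to $0$. Let $u_0^\pm$ equal $u_0$ on $\{\pm x>0\}$ and $c$ elsewhere. Then, for a.e.\ $x$ with $\pm x>0$,
\begin{equation}\label{formula}
T_tu_0(x)=\begin{cases}S_tu_0^\pm(x)&\text{if }\pm x>\pm ct,\\ x/t&\text{if }\pm x<\pm ct.\end{cases}
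\end{equation}
We check this for $x>0$; the other case is symmetric. If $x>ct$, the function minimized for $u_0^+$ has derivative $c+(y-x)/t<0$ on $\{y<0\}$, so the constraint does not change the minimum. If $0<x<ct$, then $u_0\ge c$ and the derivative is positive on $\{y>0\}$, so the constrained minimum is attained at $y=0$.

By \eqref{formula}, the orbits are bounded and continuous in $L^1_{\rm loc}$, hence weakly-$\star$ continuous. The semigroup property follows from the identity
\[
\min_{y'}\Big\{\frac{(x-y')^2}{2t}+\frac{(y'-y)^2}{2s}\Big\}=\frac{(x-y)^2}{2(t+s)},
\]
whose minimizer lies between $x$ and $y$, and thus in the same half-line. We have $T_t0=0$. Also $T_t1=x/t$ on $(0,t)$, so $T_t\ne S_t$.

\smallskip\noindent{\bf 2)} \emph{The dual inequalities.}
For $u_0,v_0\in L^\infty_I$, \eqref{formula} gives
\[
|T_tu_0-T_tv_0|\le\sum_\pm|S_tu_0^\pm-S_tv_0^\pm|.
\]
Since $u_0^\pm,v_0^\pm\in L^\infty_I$ and $\sum_\pm|u_0^\pm-v_0^\pm|=|u_0-v_0|$, Theorem \ref{thm:AEJ} implies \eqref{star}.

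\smallskip\noindent{\bf 3)} \emph{Minimality.}
Here $G^I_t\varphi(x)=\max_{\xi\in I}\varphi(x+t\xi)$; see \cite[Proposition 9]{AEJ}. Let $H_t$ be a semigroup on $X$ that can replace $G^I_t$ in \eqref{star}. It preserves nonnegativity, because $|u_0-v_0|$ can be a positive multiple of any indicator function. It suffices to prove that
\begin{equation}\label{minimal}
H_t\varphi(x)\ge\varphi(x+t\xi)
\end{equation}
for $0\le\varphi\in X$, $x\in\R$, $t>0$, and $\xi\ne0$ in the interior of $I$.

Suppose first that $x$ and $x+t\xi$ are nonzero and of the same sign. For small $\veps>0$, take $v_0\equiv\xi$ and $u_0=\xi+\veps\sgn(\xi)\one_{(x-\veps,x+\veps)}$. Apply \eqref{formula} with the segment whose endpoints are $\xi$ and $\xi+\veps\sgn\xi$, for which $c=\xi$. It shows that $T_tu_0-T_tv_0=S_tu_0-\xi$ on a neighborhood of $x+t\xi$ independent of $\veps$. The function $|S_tu_0-\xi|$ has integral $2\veps^2$ and is supported within distance $\veps(1+t)$ of $x+t\xi$. Dividing the dual inequality for $H_t$ by $2\veps^2$ and letting $\veps\to0$, we obtain \eqref{minimal}.

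By continuity in $x$, \eqref{minimal} also holds if $x=0$ or $x+t\xi=0$. In the remaining case $x+s\xi=0$ for some $s\in(0,t)$, and
\[
H_t\varphi(x)=H_s(H_{t-s}\varphi)(x)\ge H_{t-s}\varphi(0)\ge\varphi(x+t\xi).\qedhere
\]
\end{proof}

\end{document}
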